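\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,indentfirst}
\numberwithin{equation}{section}
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{Non-uniqueness in all Sobolev spaces with negative indices\\ for the cubic ``good'' Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $L^2$ is the exact threshold for local well-posedness of the ``good'' Boussinesq equation on the line with focusing cubic nonlinearity. For every $s<0$, each datum in a dense subset of $H^s\times H^{s-1}$ gives rise to a continuum of solutions, all of them limits of smooth ones. For $s$ close to $0$ this happens although a priori bounds hold in $H^s$.
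\end{abstract}

\section{Introduction}

This work is concerned with the initial value problem (IVP)
\begin{equation}\label{NLB}
\left\{
\begin{array}{l}
u_{tt}-u_{xx}+u_{xxxx}+(f(u))_{xx}=0,\qquad x\in\R,\ t>0,\\
u(0,x)=\phi(x),\quad u_t(0,x)=\psi_x(x),
\end{array}\right.
\end{equation}
for real data $(\phi,\psi)\in\HH^s\equiv H^s(\R)\times H^{s-1}(\R)$. The equation arises as a model for nonlinear strings \cite{Z} and for shape-memory alloys \cite{FLS}. We ask how small $s$ can be if the problem is to remain well-posed.

Linares \cite{L} proved local well-posedness in $\HH^0$ for $f(u)=|u|^{p-1}u$, $1<p<5$. For $f(u)=u^2$, Farah \cite{F} went below $L^2$, reaching $s>-1/4$, and raised the question of the lowest admissible index. The quadratic case is now understood. Kishimoto and Tsugawa \cite{KT} reached $s>-1/2$, and Kishimoto \cite{K} showed that $s=-1/2$ is the threshold. Small solutions at the endpoint are global, by Harrop-Griffiths \cite{H} and Chen and Shan \cite{CS}.

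Much less is known for the next power, the focusing cubic nonlinearity $f(u)=u^3$. Geba, Himonas and Karapetyan \cite{GHK} showed that the flow map is not smooth for a range of negative indices, and Okamoto \cite{O} proved norm inflation below the scaling index $-1/2$. To our knowledge, well-posedness in the range $-1/2<s<0$ has remained open.

There is a natural guess. At high frequency, wave packets of the cubic equation obey the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
iW_t+W_{yy}+|W|^2W=0.
\end{equation}
The flow map of the cubic NLS is not uniformly continuous below $L^2$ \cite{KPV2,CCT1}, so iteration methods fail there. Nevertheless, Christ, Colliander and Tao \cite{CCT3} and Koch and Tataru \cite{KoT} obtained a priori bounds for some negative $s$ (see also \cite{IMT}). Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} then proved that (\ref{NLS}) is well-posed for all $s>-1/2$. The a priori bounds of \cite{CCT3,KoT} make no use of complete integrability, whereas \cite{HKV} depends on it. One might expect that integrability is only a convenience, and that (\ref{NLB}) is well-posed in the same range. We prove that this is false for every $s<0$.

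From now on $f(u)=u^3$. A \emph{smooth solution} is one with $u\in C^1([0,T]:H^k)$ for every $k$.

\begin{defi}\label{d1}
A function $u\in C([0,T]:H^s)\cap L^3_{loc}([0,T]\times\R)$ is a \emph{limit solution} with datum $(\phi,\psi)\in\HH^s$ if there are smooth solutions $u^n$ on $[0,T]$, with Schwartz data converging to $(\phi,\psi)$ in $\HH^s$, which are bounded in $C([0,T]:H^s)$ and converge to $u$ in $C([0,T]:H^s_{loc})\cap L^3_{loc}([0,T]\times\R)$.
\end{defi}

A limit solution satisfies (\ref{NLB}) in the sense of distributions, and $u^3$ is an ordinary locally integrable function. Our main results are the following.

\begin{theo}\label{t1}
Let $s<0$. For every $(\phi,\psi)$ in a dense subset of $\HH^s$ there are $T>0$ and limit solutions $u^\lambda$, $0\le\lambda\le1$, on $[0,T]$ with datum $(\phi,\psi)$, no two of which coincide on any interval $[0,T']$ with $0<T'\le T$.
\end{theo}

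\begin{theo}\label{t2}
The IVP (\ref{NLB}) with $f(u)=u^3$ is locally well-posed in $\HH^s$ if and only if $s\ge0$. More precisely, if $s<0$ and $T>0$, there is no ball of $\HH^s$ to which the flow map on Schwartz data extends continuously, even as a map into $\mathcal D'((0,T)\times\R)$.
\end{theo}

Near $s=0$ the failure is caused neither by norm inflation nor by a lack of solutions.

\begin{theo}\label{t3}
There is $\sigma>0$ such that the following holds for $-\sigma\le s<0$. Smooth solutions with data in a bounded set of $\HH^s$ exist on a common interval $[0,T]$ and are bounded in $C([0,T]:H^s)$. Every datum in $\HH^s$ has at least one limit solution.
\end{theo}

\begin{rema}
For the periodic cubic NLS below $L^2$, Christ \cite{C} constructed non-unique generalized solutions by means of forced equations, and Molinet \cite{Mo} proved discontinuity of the flow map through a shift of the phase. The solutions in Theorem \ref{t1} are limits of exact, unforced solutions on the line. Our proof uses the focusing sign, and it leaves the case $f(u)=-u^3$ open.
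\end{rema}

The mechanism is an inverse cascade of errors, of the kind Lorenz \cite{Lo} proposed for turbulent flows. The datum is a sum of pairs of wave packets with frequencies near $\pm N_j$, where $N_{j+1}\approx N_j^2$. The right-moving packet of the $j$-th pair has amplitude $A_j=N_j^\e$ and is modulationally unstable \cite{BF}: a ripple of wave number $A_j$ on it grows like $e^{A_j^2t}$. Thus a ripple of size about $N_j^{-2}$ reaches size one in a time of order $A_j^{-2}\log N_j$, and these times are summable.

This packet then overtakes the pair number $j-1$ just as the two members of that pair cross. Its ripple acts on them as a potential oscillating with time frequency $2N_{j-1}^2$. The potential converts a small part of the left-moving member into a ripple on the right-moving one. The conversion is due to a term $|w|^2\bar w$ in the complex form of (\ref{NLB}), which is absent from (\ref{NLS}). In this way a perturbation at an arbitrarily high frequency reaches the frequency $N_1$ in bounded time.

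Several ingredients have precedents. The proof of Theorem \ref{t3} follows the strategy of \cite{CCT3,KoT}. The packets are built with the small dispersion expansion of \cite{CCT2}, and the passage from linear to nonlinear instability is in the spirit of Grenier \cite{G}. For the Navier--Stokes equations, non-uniqueness has been derived from instability in \cite{ABC} and from a lacunary inverse cascade in \cite{CP}.

The paper is organized as follows. Section 2 contains the linear and multilinear estimates, and Section 3 the a priori bounds. The data are constructed in Section 4. In Section 5 we follow the perturbation from one scale to the next. The theorems are proved in Section 6.

\section{Preliminary Results}

Let $D=-i\partial_x$, $\gamma(\xi)=\sqrt{\xi^2+\xi^4}$ and $m(\xi)=\xi^2/\gamma(\xi)$. We also write $\gamma$ and $m$ for $\gamma(D)$ and $m(D)$. Note that $0\le m\le1$, $0\le\gamma-\xi^2\le1/2$ and
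\begin{equation}\label{sym}
\gamma(\xi)=\xi^2+\tfrac12+O(\xi^{-2}),\qquad m(\xi)=1+O(\xi^{-2})\qquad(|\xi|\ge1).
\end{equation}
Replace $u$ by $\sqrt{2/3}\,u$ and put $w=\frac12(u+i\gamma^{-1}u_t)$. Then (\ref{NLB}) becomes
\begin{equation}\label{W}
\LL w=-\tfrac13m\,u^3,\qquad u=w+\bar w,\qquad \LL\equiv i\partial_t-\gamma.
\end{equation}
The map $(\phi,\psi)\mapsto w(0)$ is a real-linear isomorphism of $\HH^s$ onto the complex space $H^s$. If $\widehat{w(0)}\in C_0^\infty(\R\setminus\{0\})$, then $\phi$ and $\psi$ are Schwartz functions.

We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\|\cdot\|_2$ for the space-time $L^2$ norm. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. For an interval $I$ with $|I|\le1$ we set
\[
[w]=\|w\|_{L^\infty_IL^2},\qquad \|w\|_{Y(I)}=[w]+\|\LL w\|_{L^1_IL^2},\qquad
\|F\|_{*,I}=\sup_{I'\subset I}\Big\|\int_{I'}e^{it\gamma}F(t)\,dt\Big\|,
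\]
where $I'$ ranges over intervals. The last norm is at most $\|F\|_{L^1_IL^2}$, and it controls the Duhamel integral of $F$ in $L^\infty_IL^2$. By duality it is estimated by testing $F$ against \emph{free waves} $\zeta=e^{-it\gamma}\zeta_0$ with $\|\zeta_0\|=1$.

\begin{lemm}\label{l21}
We have
\begin{align}
\|w\|_{L^4_IL^\infty}&\lesssim[w]^{3/4}\|w\|_Y^{1/4},\label{STR}\\
\|w_1w_2\|_2&\lesssim K^{-1/2}[w_1]^{1/2}\|w_1\|_Y^{1/2}\|w_2\|_Y&&\text{if the spectra are at distance }\ge K,\label{BIL}\\
\|w\|_{L^\infty_xL^2_I}&\lesssim K^{-1/2}\|w\|_Y&&\text{if the spectrum lies in }|\xi|\ge K.\label{KATO}
\end{align}
\end{lemm}

\textbf{Proof. }As in \cite{F}, we use that $\gamma-\xi^2$ is bounded. By Duhamel's formula, $w$ is a superposition of functions $1_{I'}(t)e^{it\partial_x^2}w'$, with $I'\subset I$ an interval, and the integral of $\|w'\|$ over the superposition is $O(\|w\|_Y)$. The Strichartz, bilinear Strichartz and Kato smoothing estimates for $e^{it\partial_x^2}$ (see \cite{T}) therefore give the three inequalities with $Y$ norms in place of $[\,\cdot\,]$.

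Now split $I$ into $O(\|w\|_Y/[w])$ intervals on each of which $\|\LL w\|_{L^1L^2}\le[w]$. Summing fourth powers gives (\ref{STR}). Doing the same with $w_1$ and summing squares gives (\ref{BIL}).\fim

Either factor in (\ref{BIL}) may be conjugated. The separation always refers to the spectra before conjugation.

By (\ref{STR}), $\|u^3\|_{L^1_IL^2}\lesssim|I|^{1/2}\|w\|_Y^3$. The usual contraction argument gives local well-posedness in $L^2$, which is the result of \cite{L}, and in $H^s$ for all $s\ge0$. A smooth solution continues as long as $\|w(t)\|$ stays bounded.

Next we estimate quadrilinear forms. Write $z^{(+)}=z$ and $z^{(-)}=\bar z$. Given signs $\iota_1,\dots,\iota_4$, let $\Omega=\sum\iota_k\xi_k^2$ and
\[
\Lambda(b)=\int_I\int_{\sum\iota_k\xi_k=0}b(\xi_1,\dots,\xi_4)\prod_{k=1}^4\widehat{w_k}(t,\xi_k)^{(\iota_k)}\,d\xi\,dt .
\]
Thus $\Lambda(1)$ is a constant multiple of $\iint\prod w_k^{(\iota_k)}\,dx\,dt$.

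\begin{lemm}\label{l22}
Let $H\ge1$ and let $b$ be supported where $\max|\xi_k|\le H$.
\begin{enumerate}
\item[$(i)$] If $|b|\le1$ and $\max|\xi_k-\xi_l|\ge cH$ on the support of $b$, then $|\Lambda(b)|\lesssim_cH^{-1}\log(2H)\prod\|w_k\|_Y$.
\item[$(ii)$] If $|b|\le H^{-2}|\Omega|$, then $|\Lambda(b)|\lesssim H^{-1}\prod\|w_k\|_Y$.
\end{enumerate}
\end{lemm}

\textbf{Proof. }We use the superposition from the previous proof and the bound $|\int_{I'}e^{it\Omega}dt|\lesssim\langle\Omega\rangle^{-1}$. It then suffices to estimate $\int|b|\langle\Omega\rangle^{-1}\prod p_k(\xi_k)\,d\xi$ for functions $p_k\ge0$ of unit $L^2$ norm supported in $[-H,H]$. Young's inequality gives $\int\prod p_k\,d\xi\lesssim H$, which proves $(ii)$.

For $(i)$ take $0<c'\ll c^2$. Order the four frequencies, and pair the first with the third and the second with the fourth. Either both pairs are separated by $c'H$, or three frequencies lie within $c'H$ of each other.

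In the first case label the pairs $\{1,2\}$ and $\{3,4\}$. For fixed $\xi_1,\xi_2$, the function $\Omega$ is a polynomial of degree at most two in $\xi_3$, and $|d\Omega/d\xi_3|=2|\xi_3-\xi_4|\gtrsim H$. Hence $\int\langle\Omega\rangle^{-1}d\xi_3\lesssim H^{-1}\log(2H)$. The same holds with the pairs exchanged, and the Cauchy--Schwarz inequality gives the claim, as in \cite{KPV1,F}.

In the second case let $\xi_1,\xi_2,\xi_3=\xi+O(c'H)$ and $\iota=\iota_1+\iota_2+\iota_3\in\{\pm1,\pm3\}$. Then
\[
\xi_4-\xi=-(1+\iota\iota_4)\xi+O(c'H),\qquad\Omega=\iota(1+\iota\iota_4)\xi^2+O(c'H^2).
\]
Since $|\xi_4-\xi|\gtrsim cH$, we get $1+\iota\iota_4\ne0$ and $|\xi|\gtrsim cH$. So $|\Omega|\gtrsim_c H^2$, and Young's inequality applies.\fim

\section{A priori estimates}

Let $P_{\le K}$ be the projection on $|\xi|\le K$. Put $P_1=P_{\le1}$ and $P_K=P_{\le K}-P_{\le K/2}$ for $K=2,4,\dots$. Let $0<\sigma\le1/200$.

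\begin{prop}\label{p31}
For every $R_0\ge1$ there is $T\in(0,1/4]$ such that every smooth solution of (\ref{W}) with $\|w(0)\|_{H^{-\sigma}}\le R_0$ exists on $[0,T]$ and satisfies the following, with constants depending on $R_0$.
\begin{enumerate}
\item[$(i)$] $\|P_Kw\|_{Y([0,T])}\lesssim K^{6\sigma}$, and $\|\LL P_Kw\|_{L^1_IL^2}\lesssim|I|^{1/4}K^{6\sigma}$ for all intervals $I\subset[0,T]$.
\item[$(ii)$] Let $K\ge4$, and let $b$ be real and supported in $K/4\le|\xi|\le2K$, with $|b^{(l)}|\lesssim K^{-l}$ for $l\le2$. Then
\[
\Big|\int b\,|\hat w(t)|^2d\xi-\int b\,|\hat w(0)|^2d\xi\Big|\lesssim K^{-1+25\sigma}.
\]
\end{enumerate}
In particular,
\begin{equation}\label{ENV}
\|P_Kw(t)\|^2\lesssim\int_{K/4\le|\xi|\le2K}|\hat w(0)|^2d\xi+K^{-1/2}.
\end{equation}
\end{prop}

\textbf{Proof. }Suppose that $w$ exists on $[0,T]$ and put
\[
\Gamma=\sup_K\big(K^{-\sigma}[P_Kw]+K^{-6\sigma}\|P_Kw\|_Y\big).
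\]
This is a continuous function of $T$, and it is $O(R_0)$ at $T=0$.

With $u_{\le H}=P_{\le H}u$, write $u^3=u_{\le16K}^3+\sum_{H\ge32K}(u_{\le H}^3-u_{\le H/2}^3)$. By (\ref{STR}),
\[
\|u_{\le16K}^3\|_{L^1_IL^2}\lesssim|I|^{1/2}(\Gamma K^\sigma)^{5/2}(\Gamma K^{6\sigma})^{1/2}\le|I|^{1/2}\Gamma^3K^{6\sigma}.
\]
The $H$-th term of the series is a sum of products of three factors with spectra in $|\xi|\le H$, one of them in $|\xi|\ge H/2$. In each factor cut the spectrum of $w$ into intervals of length $H/100$. If the three chosen intervals are at mutual distances less than $H/100$, the product has no frequency in $|\xi|\le H/16$, whatever the conjugations. Otherwise we apply (\ref{BIL}) to a separated pair and (\ref{STR}) to the third factor, and obtain $|I|^{1/4}H^{-1/2+18\sigma}\Gamma^3$. Therefore
\begin{equation}\label{TRI}
\|P_Ku^3\|_{L^1_IL^2}\lesssim|I|^{1/4}K^{6\sigma}\Gamma^3.
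\end{equation}

For $b$ as in $(ii)$, let $\tilde b=mb$. Then
\[
\frac d{dt}\int b|\hat w|^2d\xi=-\frac23\IM\int u^3\,\overline{\tilde b(D)w}\,dx.
\]
We integrate in time and expand the right side into forms $\Lambda$. In the region $\max|\xi_k-\xi_l|\ge\frac1{10}\max|\xi_k|$ we decompose dyadically in $H\sim\max|\xi_k|\gtrsim K$. Lemma \ref{l22}-$(i)$ bounds this part by $K^{-1+25\sigma}\Gamma^4$.

In the complementary region all $\xi_k$ have the same sign and size $\sim K$, so only the terms with two conjugations remain. For these $\xi_1+\xi_3=\xi_2+\xi_4$ and $\Omega=2(\xi_1-\xi_2)(\xi_1-\xi_4)$. Taking the imaginary part and symmetrizing replaces the symbol by a constant multiple of
\[
\tilde b(\xi_1)-\tilde b(\xi_2)+\tilde b(\xi_3)-\tilde b(\xi_4)=O(K^{-2}|\Omega|).
\]
So Lemma \ref{l22}-$(ii)$ applies, and the left side of $(ii)$ is $O(K^{-1+25\sigma}\Gamma^4)$.

We bound $[P_Kw]$ by (\ref{TRI}) when $K\le1/T$ and by the last estimate when $K>1/T$. Together with (\ref{TRI}) this gives $\Gamma\lesssim R_0+T^{1/8}(\Gamma^2+\Gamma^3)$. By continuity, $\Gamma\lesssim R_0$ if $T=T(R_0)$ is small. This proves $(i)$, $(ii)$ and (\ref{ENV}) for as long as the solution exists. Summing (\ref{ENV}) bounds $\|w(t)\|$, so the solution exists on all of $[0,T]$.\fim

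\section{Construction of the initial data}

Fix $s<0$, a number $0<\e<\min\{\sigma,|s|\}$ and a function $g_0$ with $\hat g_0\in C_0^\infty(\R\setminus\{0\})$. Choose $\varphi_\pm\in C_0^\infty(\R)$ with values in $[0,1]$. We require that $\varphi_+$ be supported in $[-3,3]$ and equal to $1$ on $[-2,2]$, and that $\varphi_-\not\equiv0$ be supported in $[-1,1]$. Given a large number $N_0$, define $N_{j+1}=N_j^{2/(1+\e)}$, $A_j=N_j^\e$, $x_0=0$ and, for $j\ge1$,
\begin{gather*}
a_j=A_j^{9/10},\qquad\mu_j=\frac{a_jA_{j+1}}{\sqrt2\,N_{j+1}}\int\varphi_-,\qquad T_j=A_j^{-2}\log\frac1{\mu_j},\qquad t_j=\sum_{i\ge j}T_i,\qquad x_j=x_{j-1}-2N_jT_j,\\
\nu_j^+=N_j,\qquad\nu_j^-=-(N_j+A_j-A_{j+1}),\qquad y_j^\pm=x-x_j-2\nu_j^\pm(t-t_{j+1}).
\end{gather*}
The packets of the $j$-th pair travel along the lines $y_j^\pm=0$. These two lines and the line $y_{j+1}^+=0$ all pass through the point $(t_{j+1},x_j)$.

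When $j$ is fixed we drop it from the notation, writing $N,A,a,\mu,\nu_\pm,y_\pm$, and we put $M=N_{j+1}$, $B=A_{j+1}$. Then
\begin{equation}\label{PAR}
\begin{gathered}
N^2=MB,\qquad N^{1.99}\le M\le N^2,\qquad A^{1.99}\le B\le A^2,\\
\mu\sim aB/M\ge A^{4.8}N^{-2},\qquad t_j\sim T_j\sim A^{-2}\log N,\qquad t_{j+1}\lesssim A^{-3.9}.
\end{gathered}
\end{equation}

We use the following conventions.
\begin{itemize}
\item Implicit constants may depend on $\sigma,\e,g_0,\varphi_\pm$, but not on $j$, on $N_0$, or on the parameters $n,\lambda$ introduced below. The number $N_0$ is as large as needed.
\item The letter $\ell$ denotes a power of $\log N$, which may change from line to line.
\item $X\lessapprox X'$ means $X\lesssim N^{C\sigma}X'$ with an \emph{absolute} constant $C$. For instance, $A,B,\ell\lessapprox1$. We fix $\sigma$ so small that the finitely many exponents $C\sigma$ which occur are less than $10^{-3}$.
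\item A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$.
\end{itemize}

\begin{lemm}\label{l41}
Let $a_+=A$ and $a_-=a$. There are smooth functions $W_\pm(t,y)$, $0\le t\le t_j$, supported in $\operatorname{supp}\varphi_\pm$ and with $W_\pm(0)=a_\pm\varphi_\pm$, which solve (\ref{NLS}) up to an error $O(N^{-10})$ and satisfy
\[
W_\pm=a_\pm e^{ia_\pm^2t\varphi_\pm^2}\big(\varphi_\pm+O(A^{-2}\ell)\big),\qquad|\partial_t^k\partial_y^lW_\pm|\lesssim_{k,l}A^{1+2k}\ell .
\]
Moreover $W_+=Ae^{iA^2t}$ for $|y|\le2$, and $\big|\partial_t|W_\pm|^2\big|\lesssim A^2\ell$.
\end{lemm}

\textbf{Proof. }Put $\tau=A^2t=O(\log N)$, $\varkappa=a_\pm^2/A^2\le1$, $\varphi=\varphi_\pm$ and $W_\pm=a_\pm e^{i\varkappa\tau\varphi^2}p$. Then (\ref{NLS}) reads
\[
ip_\tau+\varkappa(|p|^2-\varphi^2)p+A^{-2}(\partial_y+2i\varkappa\tau\varphi\varphi')^2p=0.
\]
Take $p=\varphi+\sum_{k=1}^{k_0}A^{-2k}p_k$ with $p_k=0$ at $\tau=0$. The coefficient of $A^{-2k}$ gives $i\partial_\tau p_k+2\varkappa\varphi^2\RE p_k=G_k$, where $G_k$ depends only on $\varphi,p_1,\dots,p_{k-1}$. The imaginary part of this equation determines $\RE p_k$, and then its real part determines $\IM p_k$.

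By induction, $p_k$ is a polynomial in $\tau$ with smooth coefficients, bounded uniformly in $\varkappa$, and it vanishes wherever $\varphi$ is locally constant. It remains to take $k_0\ge10/\e$. The last assertion follows from $\partial_t|W|^2=-2\IM(\bar WW_{yy})+O(N^{-9})$.\fim

The two packets are
\[
v_\pm=v_j^\pm=e^{i\Theta_\pm+i\omega_\pm}W_\pm(t,y_\pm),\qquad\Theta_\pm=\nu_\pm(x-x_j)-(\nu_\pm^2+\tfrac12)(t-t_{j+1}),
\]
where
\[
\omega_+=\frac1{\nu_+-\nu_-}\int_{-\infty}^{y_-}|W_-(t_{j+1},y)|^2dy,\qquad\omega_-=\frac1{\nu_+-\nu_-}\int_{y_+}^{\infty}|W_+(t_{j+1},y)|^2dy.
\]
These phases describe the collision of the packets. They satisfy
\begin{equation}\label{OM}
(\partial_t+2\nu_\pm\partial_x)\omega_\pm=2|W_\mp(t_{j+1},y_\mp)|^2.
\end{equation}
The supports of $v_+$ and $v_-$ meet only during the \emph{collision}, $|t-t_{j+1}|\lesssim1/N$. On the support of $v_\pm$, the phase $\omega_\pm$ is zero before the collision and constant after it.

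The function $v_\pm$ is compactly supported in $x$. Up to an error which is negligible in $Y$ and in $L^\infty$, it also has its spectrum in $|\xi-\nu_\pm|\le N^{1/2}$. We use both facts freely and omit the negligible terms. This is harmless, since all our functions are bounded by fixed powers of $N$ and no error below $N^{-3}$ plays a role.

Let $\Pi$ be smooth, supported in $1/2\le|\xi|\le2$ and equal to $1$ near $\pm1$. Define
\[
g_j=\Pi(D/N)(v_++v_-)\big|_{t=0},\qquad\delta_j=\mu\,\Pi(D/N)\big(\varphi_-(y_+)e^{i(N+A)y_+}\big)\big|_{t=0}.
\]
For $n\ge1$ and $0\le\lambda\le1$ our data are
\begin{equation}\label{DATA}
w_0^{n,\lambda}=g_0+g_1+\dots+g_n+\lambda\delta_n .
\end{equation}
Since $\|g_j\|\lesssim N_j^\e$, they converge in $H^s$ to $g=\sum_{j\ge0}g_j$, which does not depend on $\lambda$. Moreover $\|g-g_0\|_{H^s}\lesssim N_1^{s+\e}$ and $\|w_0^{n,\lambda}\|_{H^{-\sigma}}\le R_0\equiv\|g_0\|_{H^{-\sigma}}+1$. Let $T=T(R_0)$ be given by Proposition \ref{p31}. For $N_0$ large we have $t_1<T$.

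We next describe the evolution of the earlier pairs up to time $t_j$.

\begin{lemm}\label{l42}
There is a function $U$ on $[0,t_j]\times\R$, with spectrum in $|\xi|\le N^{0.55}$ and $U(0)=g_0+\dots+g_{j-1}$, such that
\[
[U]+\|U\|_{L^\infty}\lesssim A^{0.51},\qquad\big[\LL U+\tfrac13m(U+\bar U)^3\big]\lesssim N^{-10},
\]
and $U+\bar U$ is negligible in $L^2\cap L^\infty$ on the set $|x-x_{j-1}|\ge N^{0.7}$.
\end{lemm}

\textbf{Proof. }Let $G=g_0+\dots+g_{j-1}$. Its spectrum lies in $|\xi|\le2N^{0.51}$, and $\|G\|+\|\hat G\|_{L^1}\lesssim A^{0.51}$. This is an algebra norm, and $e^{-it\gamma}$ preserves it. Since $t_jA^{1.02}\le A^{-1/2}$, the Picard iteration for (\ref{W}) starting from $U_0=e^{-it\gamma}G$ contracts with ratio $O(A^{-1/2})$. Take $U=U_k$, with $k$ large depending only on $\e$. Only the spatial localization remains to be proved.

The origin and the initial positions of the packets in $G$ lie within $O(N^{0.51})$ of $x_{j-1}$. The functions $q_k=U_k+\bar U_k$ satisfy
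\[
q_{k+1}=q_0+\frac23\int_0^tm\sin((t-t')\gamma)\,q_k^3\,dt'.
\]
The symbol $m\sin(t\gamma)=\xi^2\sin(t\gamma)/\gamma$ is smooth, even at $\xi=0$. Its $l$-th derivative is $O(N^{0.55l})$ on $|\xi|\le2N^{0.55}$. After a smooth truncation to this interval, its kernel is therefore negligible for $|x|\ge N^{0.6}$. The same holds for the kernels of $e^{-it\gamma}\Pi(D/N_i)$, $i<j$, and $e^{-it\gamma}g_0$ is uniformly Schwartz. By induction, $q_k$ is negligible for $|x-x_{j-1}|\ge(k+2)N^{0.6}$.\fim

Our approximate solution on $[0,t_j]$ is
\[
V=v_++v_-+U,\qquad q=V+\bar V,\qquad\mathcal R=\LL V+\tfrac13m\,q^3.
\]
Put $t_j'=t_j-N^{-1/4}$.

\begin{lemm}\label{l43}
We have $[V]+\|V\|_{L^\infty}\lesssim A$ and $[\LL v_\pm]+[\LL U]\lesssim A^3\ell$. Moreover,
\[
\|\mathcal R\|_{*,[0,t_j']}\lesssim A^{-1}\mu,\qquad\|\mathcal R\|_{*,[0,t_j]}\lesssim N^{-1/5}.
\]
After the collision, $\|\LL v_++|v_+|^2v_+\|\lesssim AN^{-2}$.
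\end{lemm}

\textbf{Proof. }We have
\[
(i\partial_t+\partial_x^2-\tfrac12)(e^{i\Theta_\pm}p)=e^{i\Theta_\pm}\big(i(\partial_t+2\nu_\pm\partial_x)p+p_{xx}\big).
\]
By Lemma \ref{l41} and (\ref{OM}), the function $(i\partial_t+\partial_x^2-\frac12)v_\pm+(|v_\pm|^2+2|v_\mp|^2)v_\pm$ therefore has the same modulus, up to $O(N^{-10})$, as
\[
2\big(|W_\mp(t,y_\mp)|^2-|W_\mp(t_{j+1},y_\mp)|^2\big)W_\pm+2i\partial_x\omega_\pm\,\partial_yW_\pm+\big(i\partial_x^2\omega_\pm-(\partial_x\omega_\pm)^2\big)W_\pm .
\]
This expression vanishes outside the collision and is $O(A^3\ell/N)$ during it. With (\ref{sym}) we obtain the bounds for $\LL v_\pm$, and also
\[
\big\|\LL v_\pm+m\big((|v_\pm|^2+2|v_\mp|^2)v_\pm\big)\big\|_{L^1L^2}\lesssim A^3N^{-2}\ell.
\]

The remaining monomials in $\frac13(v_++v_-+\bar v_++\bar v_-)^3$ have the form $e^{i(k\Theta_++l\Theta_-)}G$, where $|k|+|l|\in\{1,3\}$ and $(k,l)\ne(1,0),(0,1)$. For all such pairs $(k-l)^2\ne k+l$. Let $c=2\nu_-$ if the monomial involves only $v_-$, and $c=2\nu_+$ otherwise. Then
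\[
[G]+\|(\partial_t+c\partial_x)G\|_{L^1L^2}\lesssim A^3\ell.
\]
Indeed, for a monomial in one packet the derivative is $O(A^5\ell)$ during a time $O(A^{-2}\ell)$. For a mixed monomial it is $O(NA^3\ell)$ during a time $O(1/N)$.

Write $G$ in the variable $x-ct$ and take the Fourier transform in the integral defining $\|\cdot\|_*$. The time frequency of the resulting exponential is $\big((k-l)^2-(k+l)\big)N^2+O(N^{3/2})$. One integration by parts bounds the norm $\|\cdot\|_*$ of the monomial by $A^3N^{-2}\ell$. By (\ref{PAR}), this is $O(A^{-1}\mu)$.

It remains to treat the products of $v_\pm$ with $U+\bar U$. For $t\le t_j'$ both packets lie to the left of $x_{j-1}-N^{3/4}$, so these products are negligible. On $[t_j',t_j]$ their norm in $L^1L^2$ is $O(A^3N^{-1/4})$.\fim

\section{Propagation of the perturbation}

Fix $n$ and $\lambda$, and let $w$ be the solution of (\ref{W}) on $[0,T]$ with datum (\ref{DATA}). Let $\chi_j^\pm$ be the projection on $|\xi-\nu_j^\pm|\le N_j/100$. The aim of this section is to prove the following.

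\begin{prop}\label{p51}
For $1\le j\le n$ there is $\beta_j\in\R$ such that, at time $t_j$,
\begin{equation}\label{IND}
\Big\|\chi_j^+w-v_j^+\Big(1+\lambda A_j^{-1}e^{i\pi/4}\varphi_-(y_j^+)\cos(A_jy_j^++\beta_j)\Big)\Big\|\le A_j^{-1/5}.
\end{equation}
\end{prop}

We argue by downward induction. Fix $j\le n$ and, if $j<n$, assume (\ref{IND}) for $j+1$. Put $\chi=\chi_j^+$, $P=P_{\le M/4}$ and
\[
J=[t_{j+1}-M^{-1/5},\,t_*],\qquad t_*=t_{j+1}+M^{-1/5}.
\]
Note that $J\subset[0,2t_{j+1}]$ and that $J$ contains the collision. We split the solution into
\[
z_\pm=\chi_{j+1}^\pm w,\qquad r=(P_{\le M^{3/2}}-P)w-z_+-z_-,\qquad\eta=Pw-V,
\]
and we write $h=\eta+\bar\eta$. By Proposition \ref{p31} and Lemma \ref{l43}, the functions $z_\pm,r,\eta,V$ have norm $\lessapprox1$ in $Y([0,t_j])$.

The instability may destroy the shape of $z_+$ soon after time $t_{j+1}$. The first lemma shows that $z_+$ nevertheless keeps its frequency and its velocity, so it does not return.

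\begin{lemm}\label{l51}
On $[0,t_j]$ we have
\begin{gather}
[r]\lessapprox M^{-1/2},\qquad[(D-\nu_{j+1}^\pm)z_\pm]\lessapprox M^{1/2},\label{FREQ}\\
\|z_-q\|_2+\|1_{t\notin J}\,z_+q\|_2\lesssim M^{-1/2-1/20}.\label{SPACE}
\end{gather}
If $j=n$, the factor $1_{t\notin J}$ may be omitted.
\end{lemm}

\textbf{Proof. }For dyadic $K\in[M/4,2M^{3/2}]$ apply Proposition \ref{p31}-$(ii)$ with
\[
b(\xi)=b_0(\xi/K)\,K^{-4}(\xi-\nu_{j+1}^+)^2(\xi-\nu_{j+1}^-)^2.
\]
Here $b_0\ge0$ is smooth, supported in $1/4\le|\xi|\le2$ and equal to $1$ on $1/2\le|\xi|\le1$. Only $g_{j+1}$ and $\delta_{j+1}$ can contribute at time zero, and they give $O(B^2M^{-2})$. So $\int b|\hat w(t)|^2d\xi\lessapprox M^{-1}$, which implies (\ref{FREQ}).

If $j=n$, then (\ref{ENV}) gives $[z_\pm]\lesssim M^{-1/4}$, and (\ref{BIL}) finishes the proof. Suppose now that $j<n$, and write $z=z_\pm$, $\nu=\nu_{j+1}^\pm$. Let $\Psi$ be a real Schwartz function with $\Psi(0)=1$ and spectrum in $[-1,1]$. Put $\Phi=1-\Psi(M^{-3/4}y_{j+1}^\pm)$. By (\ref{sym}) and (\ref{FREQ}),
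\[
\LL(\Phi z)-\Phi\LL z=2\Phi_x(\partial_x-i\nu)z+\Phi_{xx}z+O_{L^2}(M^{-2}\|z\|)
\]
has $L^2$ norm $\lessapprox M^{-1/4}$. The same holds with $\Phi^2$ in place of $\Phi$. So $\Phi z$ and $\Phi^2z$ have $Y$ norms $\lessapprox1$. Since $\|\Phi z(0)\|\lesssim BM^{-3/4}$, we get
\[
\|\Phi z(t)\|^2\lessapprox M^{-1/4}+\Big|\IM\int_0^t\!\!\int u^3\bar\zeta\,dx\,dt'\Big|,\qquad\zeta=m\chi_{j+1}^\pm(\Phi^2z).
\]

Let $z'$ be the projection of $w$ on $|\xi-\nu|\le M/20$. By Lemma \ref{l22}-$(i)$, summed over dyadic $H\gtrsim M$, we may replace $u$ by $z'+\bar z'$ with an error $\lessapprox M^{-1}$. Only the term $3|z'|^2z'\bar\zeta$ then has a nonzero integral. By (\ref{FREQ}), $[z'-z]+[\zeta-\Phi^2z]\lessapprox M^{-1/2}$. Hence, by (\ref{STR}), the integral differs from the real number $3\iint\Phi^2|z|^4$ by $\lessapprox M^{-1/2}$. Thus $[\Phi z]\lessapprox M^{-1/8}$, and (\ref{BIL}) gives $\|\Phi z\,q\|_2\lessapprox M^{-1/2-1/16}$.

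Finally, $q$ is negligible for $|x-x_j|\ge3N$. On the remaining set we have $|y_{j+1}^+|\ge M^{4/5}$ for $t\notin J$, and $|y_{j+1}^-|\ge MT_{j+1}-3N\ge M^{4/5}$ for all $t\ge0$. So $(1-\Phi)zq$ is negligible at the times in question.\fim

\begin{lemm}\label{l52}
Let $F_0=-2\cdot1_J(t)\,mP(|z_+|^2q)$ if $j<n$, and $F_0=0$ if $j=n$. Then
\begin{equation}\label{ETA}
\LL\eta=-mP\big(q^2h+qh^2+\tfrac13h^3\big)+F_0+F,
\end{equation}
where $\|F\|_{L^1L^2}\lessapprox1$ and, for $t\le t_j$,
\begin{equation}\label{FOR}
\|F\|_{*,[0,t]}\lesssim A^{-1}\mu+M^{-1/4}\|\eta\|_{L^\infty_{[0,t]}L^2}+N^{-1/5}1_{t>t_j'}.
\end{equation}
\end{lemm}

\textbf{Proof. }Since $Pu=q+h$, we have $F_0+F=-\frac13mP\big(u^3-(Pu)^3\big)-\mathcal R$. The bound in $L^1L^2$ follows from (\ref{ETA}) and (\ref{STR}). The residual $\mathcal R$ was estimated in Lemma \ref{l43}.

We test $u^3-(Pu)^3$ against a free wave $\zeta$ with spectrum in $|\xi|\le M/4$. Since $\mu\ge1/M$, any contribution $\lessapprox M^{-1-1/20}$ is acceptable. By Lemma \ref{l22}-$(i)$, the terms involving a frequency above $M^{3/2}$ contribute $\lessapprox M^{-3/2}$. So we may replace $u$ by $q+h+Z+R$, where $Z=z_++z_-+\bar z_++\bar z_-$ and $R=r+\bar r$. Lemma \ref{l21} and (\ref{FREQ}) give
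\[
\|Z\zeta\|_2+\|R\zeta\|_2\lessapprox M^{-1/2},\qquad\|R^2\|_2\lessapprox M^{-7/8},\qquad\|Rq\|_2\lessapprox M^{-3/4}.
\]
The product of $h$ with any of $q,h,Z,R$ has $L^2$ norm $\lessapprox[\eta]$. Every monomial in $u^3-(Pu)^3$ contains $Z$ or $R$. We go through the possibilities.
\begin{enumerate}
\item[$(I)$] The monomials containing $h$ contribute $\lessapprox M^{-1/2}[\eta]$.
\item[$(II)$] $ZRq$, $R^2q$, $ZR^2$ and $R^3$ contribute $\lessapprox M^{-5/4}$.
\item[$(III)$] $Zq^2$ and $Z^3$ have no frequency in $|\xi|\le M/4$.
\item[$(IV)$] For $Rq^2$ only the part of $\zeta$ in $|\xi|\ge M/8$ matters. For that part $\|q\zeta\|_2\lessapprox M^{-1/2}$, and we get $\lessapprox M^{-5/4}$.
\item[$(V)$] In $Z^2R$, the part of $r$ within $M/20$ of $\nu_{j+1}^\pm$ produces no frequency in $|\xi|\le M/4$. For the rest of $r$, (\ref{BIL}) gives $\|ZR\|_2\lessapprox M^{-3/4}$, and we get $\lessapprox M^{-5/4}$.
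\item[$(VI)$] In $3Z^2q$, (\ref{SPACE}) disposes of the terms containing $z_-$ and of the times outside $J$. If $j=n$, it disposes of all times. Otherwise what is left is $1_JP\big(3(z_++\bar z_+)^2q\big)=6\cdot1_JP(|z_+|^2q)$, which yields $F_0$.\fim
\end{enumerate}

The next lemma computes the transfer of the ripple from one pair to the next.

\begin{lemm}\label{l53}
We have $\|\eta(t)\|\lesssim A^{2.1}\mu$ on $[0,t_*]$. Moreover, there are $\theta\in\R$ and $\kappa\in\mathbb C$, with $|\theta|\lesssim A^{1.1}\mu$ and $|\kappa|=\lambda\mu$, such that at time $t_*$
\begin{equation}\label{SEED}
\chi\eta=i\theta v_++\kappa\,\varphi_-(y_+)e^{i(N+A)y_+}+O_{L^2}(A^{-1/4}\mu).
\end{equation}
\end{lemm}

\textbf{Proof. }Let $\eta_0$ solve $\LL\eta_0=F_0$ with $\eta_0(0)=\eta(0)$. Up to negligible terms, $\eta(0)=\lambda\delta_n$ if $j=n$ and $\eta(0)=0$ otherwise. We first prove the lemma for $\eta_0$.

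For a suitable real constant $c$ we have $\big\|\LL\big(e^{ict}\varphi_-(y_+)e^{i(N+A)y_+}\big)\big\|\lesssim A$. Hence, within $[0,t_*]$, the free evolution preserves the profile $\varphi_-(y_+)e^{i(N+A)y_+}$ up to a constant phase and an error $O(At_*)=O(A^{-2})$. This settles the case $j=n$, with $\theta=0$.

Let $j<n$, and put $y=x-x_j$ and $t'=t-t_{j+1}$. The induction hypothesis says that $z_+(t_{j+1})=e^{iMy}E(y)+O_{L^2}(B^{-1/5})$. Here $E$ is supported in $[-3,3]$, $|\partial_y^lE|\lesssim B^{l+1}$, and
\[
|E|^2=|W_{j+1}^+(t_{j+1},y)|^2+\sqrt2\,\lambda B\varphi_-(y)\cos(By+\beta_{j+1})+O(1),
\]
where $W_{j+1}^+$ is the envelope of $v_{j+1}^+$. The derivatives of the first term are $O(B^2\ell)$. Integration by parts therefore gives
\begin{equation}\label{COEF}
\mathcal E\equiv\int e^{-iBy}|E|^2dy=\frac{\lambda B}{\sqrt2}\,e^{i\beta_{j+1}}\int\varphi_-+O(1).
\end{equation}

Set $\tilde z=e^{iMy-i(M^2+1/2)t'}E(y-2Mt')$. Then $[\LL\tilde z]\lessapprox1$. By Proposition \ref{p31}-$(i)$, $\|\LL z_+\|_{L^1_JL^2}\lessapprox M^{-1/20}$. Therefore
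\[
\|z_+-\tilde z\|_{Y(J)}\lesssim B^{-1/5},\qquad\|z_+\|_{Y(J)}+\|\tilde z\|_{Y(J)}\lesssim B,\qquad\|V\|_{Y(J)}\lesssim A.
\]
We test against a free wave and use (\ref{BIL}) twice, pairing one high frequency factor with $q$ and the other with the free wave. This gives
\[
\|F_0\|_{*,J}\lesssim B^2A/M\lesssim A^{2.1}\mu.
\]
In the same way, replacing $z_+$ by $\tilde z$ in $F_0$ costs
\[
B^{-1/5}BA/M\lesssim A^{1/10}B^{-1/5}\mu\le A^{-1/4}\mu.
\]

Up to negligible terms, $|\tilde z|^2$ has its spectrum in $|\xi|\le N^{1/2}$. So $\chi(|\tilde z|^2q)=|\tilde z|^2(v_++\bar v_-)$. This function is supported in $|t'|\lesssim1/M$, has norm $O(A^{2.1}\mu)$ in $L^1L^2$, and has its spectrum within $3N^{1/2}$ of $N$. On it we may replace $me^{it'\gamma}$ by $e^{iN^2t'}$, with a relative error $O(N^{3/2}/M)$. Since $|\partial_t(e^{iN^2t}v_\pm)|\lessapprox N$, we may also replace $v_\pm(t)$ by $e^{-iN^2t'}v_\pm(t_{j+1})$, with a relative error $\lessapprox N/M$.

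Duhamel's formula now shows that, up to $O(A^{-1/4}\mu)$, the function $\chi\eta_0(t_*)$ is the free evolution from $t_{j+1}$ to $t_*$ of
\[
2i\int|E(y-2Mt')|^2\big(v_+(t_{j+1})+e^{2iN^2t'}\bar v_-(t_{j+1})\big)\,dt'
=\frac iM\|E\|^2\,v_+(t_{j+1})+\frac iM\,\mathcal E\,e^{iBy}\,\bar v_-(t_{j+1}).
\]
Here we used the resonance condition $N^2=MB$.

Put $\theta=\|E\|^2/M=O(A^{1.1}\mu)$. Since $[\LL v_+]\lessapprox1$, the first term evolves into $i\theta v_+(t_*)+O(A^{-1}\mu)$. For the second term, Lemma \ref{l41}, (\ref{PAR}) and the definition of $\nu_-$ give
\[
e^{iBy}\bar v_-(t_{j+1})=a\,e^{i(N+A)y}\big(\varphi_-(y)+O(A^{-1})\big).
\]
By (\ref{COEF}) and the definition of $\mu$, we have $a|\mathcal E|/M=\lambda\mu+O(\mu/B)$. Together with the remark on the free evolution of this profile, this proves (\ref{SEED}) for $\eta_0$.

It remains to compare $\eta$ with $\eta_0$. As long as $\|\eta\|\le A^3\mu$, (\ref{STR}) gives $\|h\|_{L^4L^\infty}\le N^{-1}$. Then (\ref{ETA}) and (\ref{FOR}) yield
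\[
\|\eta(t)-\eta_0(t)\|\lesssim A^{-1}\mu+A^2\int_0^t\|\eta\|\,dt'.
\]
Now $\|\eta_0\|\lesssim\mu$ before $J$ and $\|\eta_0\|\lesssim A^{2.1}\mu$ on $J$. Since $A^2t_*\lesssim A^{-1.9}$ and $|J|=2M^{-1/5}$, Gronwall's lemma gives $\|\eta-\eta_0\|\lesssim A^{-1}\mu$. By continuity this holds on all of $[0,t_*]$.\fim

\textbf{Proof of Proposition \ref{p51}. }It remains to follow the growth of the ripple on $[t_*,t_j]$, where $F_0=0$. Put
\[
\alpha(t)=\mu e^{A^2(t-t_*)},\qquad d(t)=A^3\mu+\alpha(t).
\]
By the choice of $T_j$ we have $\alpha\le1$, $\alpha(t_j)=1+O(N^{-1/3})$, and $\alpha\sim1$ on $[t_j',t_j]$. Also $d\le2A^3\alpha$ and $d^2\lesssim\alpha$.

We work on the maximal interval starting at $t_*$ on which $\|\eta(t)\|\le3d(t)$. All space-time norms below are taken over $[t_*,t]$, and $d$, $\alpha$ are evaluated at $t$.

\begin{enumerate}
\item \textit{The forcing and the nonlinear terms.} Let $\LL\rho=F$ with $\rho(t_*)=0$, and put $\eta'=\eta-\rho$. By (\ref{FOR}),
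\[
[\rho]\lesssim\min\{A^{-1}\alpha,N^{-1/5}\}.
\]
Since $\|\rho\|_Y\lessapprox1$, (\ref{STR}) gives $\|\rho\|_{L^4L^\infty}\le N^{-1/8}$.

Let $Q=qh^2+\frac13h^3$, $\Gamma=\|\eta'\|_Y$ and $X=\|h\|_{L^4L^\infty}\lesssim\Gamma+N^{-1/8}$. Then
\[
\|q^2h\|_{L^1L^2}\lesssim A^2t_jd\lesssim\ell d,\qquad\|Q\|_{L^1L^2}\lesssim(At_j^{3/4}X+t_j^{1/2}X^2)d\lesssim A^{-1/2}\ell(X+X^2)d.
\]
So $\Gamma\lesssim\ell d+A^{-1/2}\ell(1+\Gamma)^2d$, with $d\le2$. By continuity in $t$ we obtain
\begin{equation}\label{NL}
\Gamma\lesssim\ell d,\qquad\|Q\|_{L^1L^2}\lesssim A^{-1/2}\ell(d+N^{-1/8})d\lesssim A^{-1/2}\ell\,\alpha.
\end{equation}

\item \textit{Frequencies away from $N$.} Write $q=q_++q_-$ with $q_+=v_++\bar v_+$, so that $\|q_-\|_{L^\infty}\lesssim a$. Test $q^2h$ against a free wave $\zeta$ with $\chi\zeta=0$. By (\ref{BIL}), $\|q_+\zeta\|_2\lessapprox N^{-1/2}$. So the terms containing $q_+$ contribute $\lessapprox N^{-1/2}d$. The term $q_-^2h$ contributes $O(a^2t_jd)=O(A^{-1/6}d)$. With Lemma \ref{l53} and (\ref{NL}) we get
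\begin{equation}\label{OFF}
\|(1-\chi)\eta'(t)\|\lesssim A^{2.1}\mu+A^{-1/6}d.
\end{equation}

\item \textit{Frequencies near $N$.} Now test against $\zeta=\chi\zeta$. This time $\|q_-\zeta\|_2\lessapprox N^{-1/2}$, so the terms of $q^2h$ containing $q_-$ contribute $\lessapprox N^{-1/2}d$.

In $q_+^2h$ we split $\eta=\rho+(1-\chi)\eta'+\eta_+$, with $\eta_+=\chi\eta'$. The part with $\rho$ has norm $O(A^{-1}\ell\alpha)$ in $L^1L^2$. The part with $(1-\chi)\eta'$ has norm $\lessapprox N^{-1/2}\Gamma$ there, by (\ref{BIL}). Among the monomials containing $\eta_+$, only $2|v_+|^2\eta_+$ and $v_+^2\bar\eta_+$ have frequencies near $N$. Using (\ref{sym}) to remove $m$, and (\ref{NL}), we conclude that
\begin{equation}\label{LIN}
\|\mathcal M\eta_+\|_*\lesssim A^{-1/2}\ell\,\alpha,\qquad\text{where}\quad\mathcal M e\equiv\LL e+\chi\big(2|v_+|^2e+v_+^2\bar e\big).
\end{equation}

If $e=\chi e$ and $\mathcal Me=0$, then
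\[
\frac d{dt}\|e\|^2=-2\IM\int v_+^2\bar e^2\,dx\le2(A^2+\ell)\|e\|^2 .
\]
Since $t_j\ell\le1$, the propagator of $\mathcal M$ from $t'$ to $t\ge t'$ has norm $O(e^{A^2(t-t')})$.

Suppose that $e=\chi e$ and $\|\mathcal Me\|_{*,[t_*,t]}\le\delta\alpha(t)$ for all $t$. Let $\LL e'=\mathcal Me$ with $e'(t_*)=0$. Then $\|e'\|\le\delta\alpha$ and $\|\mathcal M(e-e')\|\lesssim A^2\delta\alpha$. Duhamel's formula gives
\begin{equation}\label{GR}
\|e(t)\|\lesssim\big(\mu^{-1}\|e(t_*)\|+\delta\ell\big)\,\alpha(t).
\end{equation}

\item \textit{The unstable mode.} For $t\ge t_*$ and $|y_+|\le2$, the function $v_+/A$ equals $e^{i\Theta_++iA^2t}$ times a constant phase. Let $S=A^{-1}v_+\,p(t,y_+)$, where
\[
p(t,y)=e^{i\pi/4}\varphi_-(y)\Big(e^{A^2(t-t_*)}\RE(\kappa'e^{iAy})+ie^{-A^2(t-t_*)}\IM(\kappa'e^{iAy})\Big).
\]
We choose $\kappa'$, with $|\kappa'|=\lambda\mu$, so that $S(t_*)$ is the second term on the right of (\ref{SEED}). A computation gives
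\[
(i\partial_t+\partial_x^2-\tfrac12)S+2|v_+|^2S+v_+^2\bar S=A^{-1}v_+\big(ip_t+p_{yy}+A^2(p+\bar p)\big).
\]
Here $ip_t=-A^2\bar p$, and $p_{yy}=-A^2p+O_{L^2}(A\alpha)$. Hence $\|\mathcal MS\|_{L^1L^2}\lesssim A^{-1}\alpha$.

Also, $\mathcal M(i\theta v_+)=i\theta(\LL v_++|v_+|^2v_+)$ has norm at most $A^{-1}\mu$, by Lemma \ref{l43}. We apply (\ref{GR}) to $e=\eta_+-\chi(i\theta v_++S)$. Using (\ref{SEED}) and (\ref{LIN}), we obtain
\begin{equation}\label{ON}
\|\eta_+(t)-i\theta v_+(t)-S(t)\|\lesssim A^{-1/4}\alpha(t).
\end{equation}

\item \textit{Conclusion.} We have $\|S\|\le\sqrt2\,\alpha$ and $\|\theta v_+\|\lesssim A^{2.1}\mu$. So (\ref{OFF}), (\ref{ON}) and the bound for $\rho$ give $\|\eta(t)\|\le2d(t)$. The maximal interval is therefore $[t_*,t_j]$.

At time $t_j$ we have $\chi w=v_++\chi\rho+\eta_+=v_++S+O_{L^2}(A^{-1/4})$, and
\[
p(t_j,y)=e^{i\pi/4}\varphi_-(y)\big(\lambda\cos(Ay+\arg\kappa')+O(N^{-1/3})\big).
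\]
For $N_0$ large this is (\ref{IND}), with $\beta_j=\arg\kappa'$. The induction is complete.\fim
\end{enumerate}

\section{Proof of Theorems \ref{t1}--\ref{t3}}

We need one compactness statement.

\begin{lemm}\label{l61}
Let $s<0$. Let $w_0^n$ satisfy $\widehat{w_0^n}\in C_0^\infty(\R\setminus\{0\})$ and $\|w_0^n\|_{H^{-\sigma}}\le R_0$, and suppose that $w_0^n$ converges in $H^s$. Then, along a subsequence, the solutions $w^n$ converge weakly in $H^s$ at each $t\in[0,T(R_0)]$ to some $w\in C([0,T]:H^s)$, and $w+\bar w$ is a limit solution.
\end{lemm}

\textbf{Proof. }By Proposition \ref{p31}-$(i)$, for each $K$ the functions $P_{\le K}w^n$ are bounded and equicontinuous with values in $L^2$. Along a diagonal subsequence they converge weakly in $L^2$, uniformly in $t$. Since their spectra are bounded, they also converge locally uniformly, together with all $x$-derivatives. The limits are continuous with values in $L^2$.

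By (\ref{ENV}) and the convergence of the data, $(1-P_{\le K})w^n\to0$ in $C([0,T]:H^s)$ as $K\to\infty$, uniformly in $n$. On bounded sets, (\ref{KATO}) bounds the $L^2_{t,x}$ norm of $P_Kw^n$ by $CK^{-1/2+6\sigma}$, while (\ref{STR}) bounds its $L^6_{t,x}$ norm by $CK^{6\sigma}$. So its $L^3_{loc}$ norm is $O(K^{-1/4+6\sigma})$, which is summable. This gives all the convergences in Definition \ref{d1}.\fim

\textbf{Proof of Theorem \ref{t3}. }For $s\ge-\sigma$ the $H^s$ norm controls the $H^{-\sigma}$ norm. The first assertion therefore follows from Proposition \ref{p31} and (\ref{ENV}). For the second, approximate the datum in $H^s$ by functions with Fourier transform in $C_0^\infty(\R\setminus\{0\})$ and apply Lemma \ref{l61}.\fim

\textbf{Proof of Theorem \ref{t1}. }The functions $g_0$ allowed in Section 4 are dense in $H^s$, and $\|g-g_0\|_{H^s}\to0$ as $N_0\to\infty$. So the data $g$ form a dense set. Fix one of them.

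For each $\lambda\in[0,1]$, apply Lemma \ref{l61} to the sequence (\ref{DATA}). We obtain a limit solution $u^\lambda=w^\lambda+\overline{w^\lambda}$ on $[0,T]$ with datum $g$. For fixed $j$, pass to a further subsequence along which $\beta_j$ converges modulo $2\pi$. By weak lower semicontinuity, $w^\lambda$ satisfies (\ref{IND}) for some $\beta_j$. This holds for every $j\ge1$. Since $|v_j^+|=A_j$ on the support of $\varphi_-(y_j^+)$, we find
\[
\lim_{j\to\infty}\big\|\chi_j^+w^\lambda(t_j)-v_j^+(t_j)\big\|=\frac{\lambda}{\sqrt2}\,\|\varphi_-\|.
\]
Now $t_j\to0$, and $u^\lambda$ determines $w^\lambda$ through $\partial_tu^\lambda=2\gamma\IM w^\lambda$. Hence $\lambda$ can be recovered from the restriction of $u^\lambda$ to any interval $[0,T']$.\fim

\textbf{Proof of Theorem \ref{t2}. }Well-posedness for $s\ge0$ was recalled in Section 2. Let $s<0$ and suppose that a continuous extension exists on some ball. The ball contains a datum as in Theorem \ref{t1}. By continuity, all limit solutions with this datum agree, for small times, with the value of the extension there. This contradicts Theorem \ref{t1}.\fim

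\end{document}
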